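\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\sd}{\,\triangle\,}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title[Volume preserving flow between parallel hyperplanes]{Long time behaviour of the volume preserving mean curvature flow between parallel hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We study the volume preserving mean curvature flow in a slab of $\R^{n+1}$, $n\geq2$, with an orthogonal boundary condition. We prove that the flat flow starting from any bounded set of finite perimeter approaches the family of finite unions of balls, half-balls, cylinders and unduloids with a common mean curvature, and that no area is lost in the limit. There is no assumption of symmetry or smallness and no restriction on the dimension. The main step is a compactness theorem: boundaries with bounded area whose mean curvature is close to a constant in $L^1$ converge, with multiplicity one, to unions of Delaunay hypersurfaces. Its proof rests on an integral form of the moving plane method, which compares the normals at the two ends of a chord and survives passage to a singular limit.
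\end{abstract}

\maketitle

\section{Introduction}
Let $n\geq2$ and $W=\R^n\times(0,d)$. A family of hypersurfaces $\Omega_t$, which together with $\partial W$ enclose bounded regions $E(t)\subset W$, moves by the volume preserving mean curvature flow (VPMCF) if its embeddings satisfy
\begin{equation}\label{VPMCF}
\frac{\partial X}{\partial t}=\left(\frac{1}{|\Omega_t|}\int_{\Omega_t}H\,d\Hm^n-H\right)\nu,\qquad \Omega_t\perp\partial W.
\end{equation}
Here $\nu$ is the outer unit normal and $H$ is the sum of the principal curvatures.

This problem was introduced by Athanassenas \cite{Ath97}. She proved that an axially symmetric graph joining the two hyperplanes converges to a cylinder if its area is at most $|E(0)|/d$. Hartley \cite{Hartley13} obtained convergence without symmetry for small perturbations of sufficiently thick cylinders. In \cite{Hartley14} he showed that for $n\geq11$ the nearly cylindrical half-period unduloids attract their axially symmetric, volume preserving perturbations. Unduloids are therefore genuine limits of the flow; see \cite{PR,KM} for their role in the isoperimetric problem. These results concern symmetric data or data near an equilibrium. In general the flow becomes singular \cite{Ath03} and has to be continued weakly. We use the flat flow of Mugnai, Seis and Spadaro \cite{MSS}, which is a limit of minimising movements and exists for all time (see Section \ref{SecFlow}), and we ask what its limits are.

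In Euclidean space, Delgadino and Maggi \cite{DM} proved that a set of finite volume and perimeter with constant distributional mean curvature is a union of equal balls. Julin and Niinikoski \cite{JN} gave a quantitative theorem in terms of $\|H-\lambda\|_{L^n}$. They deduced that flat flows in $\R^2$ and $\R^3$ approach unions of equal balls, up to translations of the components; see \cite{JMPS,AJJ} for finer results in these dimensions. There are two obstacles to such a theorem in a slab. The arguments of \cite{DM,JN} use the case of equality in the Heintze--Karcher inequality, which is strict for cylinders and unduloids. Also, the flow only controls $H$ in $L^2$, so a priori its limits are varifolds with multiplicity and uncontrolled singularities, to which the moving plane method for varifolds \cite{HHW} does not apply.

To state our results we reflect in $\partial W$ and identify subsets of $W$ with subsets of
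\begin{equation*}
\M=\R^n\times(\R/2d\mathbb{Z})\ni(y,z)
\end{equation*}
that are even in $z$. Volume $|E|$ and perimeter $P(E)$ are measured in $\M$. A \emph{Delaunay body} is an open ball, solid cylinder or solid unduloid embedded in $\M$, the last two with a vertical axis. A \emph{Delaunay configuration} is a finite union of disjoint Delaunay bodies with the same mean curvature; tangencies are allowed. An even configuration corresponds in $W$ to a union of balls, half-balls centred on $\partial W$, and cylinders and unduloids that meet $\partial W$ orthogonally.

\begin{theorem}\label{MainThm}
Let $n\geq2$ and let $E(t)$ be a flat flow for (\ref{VPMCF}) starting from a bounded set $E_0$ of finite perimeter and volume $V>0$. Then $P(E(t))$ has a limit $P_\infty$, and there are even Delaunay configurations $D(t)$ of volume $V$ and perimeter $P_\infty$ such that
\begin{equation*}
\lim_{t\to\infty}|E(t)\sd D(t)|=0.
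\end{equation*}
Furthermore, if $V/d^{n+1}$ lies outside a countable set that depends only on $n$, then one can take $D(t)=\bigcup_{i=1}^N(D_i+x_i(t))$, with $N$ and the Delaunay bodies $D_i$ independent of $t$.
\end{theorem}

In particular we obtain a version of Athanassenas' theorem without symmetry.

\begin{corollary}\label{MainCor}
If $P(E_0)\leq V/d$, then $D(t)$ is a union of $N$ equal cylinders, with $N$ independent of $t$. If moreover $P(E_0)$ is less than $2^{1/n}$ times the perimeter of the cylinder of volume $V$, then $N=1$.
\end{corollary}

Both results come from a compactness theorem. We call a bounded open set $E\subset\M$ \emph{admissible} if it is a $C^2$ domain with bounded mean curvature away from a closed set $S_E\subset\partial E$ with $\Hm^{n-2}(S_E)=0$, and if $\Hm^n(\partial E\cap B_r(x))\leq C_Er^n$ for all balls. These conditions are qualitative, and they hold for every bounded $C^2$ domain. For $\lambda\in\R$ we put
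\begin{equation*}
\delta(E,\lambda)=\int_{\partial E}|H-\lambda|\,d\Hm^n.
\end{equation*}

\begin{theorem}\label{CompThm}
Let $n\geq2$ and let $E_j\subset\M$ be admissible sets with
\begin{equation*}
|E_j|\to V\in(0,\infty),\qquad\sup_jP(E_j)<\infty,\qquad\delta(E_j,\lambda_j)\to0
\end{equation*}
for some $\lambda_j\in\R$. Then, along a subsequence, $\lambda_j\to\lambda\in(0,\infty)$ and there are Delaunay configurations $D^j=\bigcup_{i=1}^N(D_i+(y_{ij},0))$ of mean curvature $\lambda$ such that
\begin{equation*}
|E_j\sd D^j|\to0,\qquad P(E_j)\to\sum_{i=1}^NP(D_i).
\end{equation*}
If the $E_j$ are even then so are the $D^j$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Convergence of the perimeters is a conclusion of Theorem \ref{CompThm}, whereas it is a hypothesis in the Euclidean compactness theorem of \cite{DM}. It cannot be read off from the equation satisfied by the limit varifold, which has other solutions; see Remark \ref{Barrel}.
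\item As in \cite{JN}, Theorem \ref{MainThm} allows the components to translate. We do not prove that the $x_i(t)$ converge, and we obtain no rate.
\end{enumerate}
\end{remark}

The key estimate, Lemma \ref{Chord}, is in essence the first variation of area when each chord of $E$ in a given direction slides at a speed determined by its midpoint. This deformation is Brock's continuous Steiner symmetrisation \cite{Brock}, and the midpoint is the Alexandrov function of Korevaar, Kusner and Solomon \cite{KKS}. We use it to obtain an inequality that is lower semicontinuous under varifold convergence. Slightly tilted chords then exclude horizontal sheets in the limit, and horizontal chords force its slices to be unions of balls.

In Section \ref{SecRed} we reduce Theorem \ref{CompThm} to a statement about one limit varifold. Section \ref{SecChord} proves the chord inequality and Section \ref{SecLimit} uses it to classify the limits. Section \ref{SecFlow} treats the flow. The estimates for its time discretisation are collected in Appendix \ref{AppDisc}.

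\section{Reducing the Problem}\label{SecRed}
We write $\nu=(\nu_y,\nu_z)$, and $\omega_n$ is the volume of the unit $n$-ball. The hypersurface $|y|=r(z)$ has mean curvature $\lambda>0$ exactly when $p=r'/\sqrt{1+r'^2}$ satisfies
\begin{equation}\label{ODE}
p'=\frac{(n-1)\sqrt{1-p^2}}{r}-\lambda.
\end{equation}
The flux $\tau=r^{n-1}\sqrt{1-p^2}-\lambda r^n/n$ is then constant. Put $s=\lambda^{n-1}\tau$ and $s_*=(n-1)^{n-1}/n$. By \cite{HY}, the solutions with $s=0$ are spheres, and the positive periodic solutions are the unduloids ($0<s<s_*$) and the cylinder ($s=s_*$). The pair $(\lambda,s)$ determines the solution up to translation.

The singular set of an admissible set is removable for the first variation formula, so
\begin{equation}\label{FirstVar}
\left|\int_{\partial E}\dv_{\partial E}X\,d\Hm^n-\lambda\int_E\dv X\right|\leq\delta(E,\lambda)\sup|X|,\qquad X\in C^1_c.
\end{equation}
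Divide $\M$ into the cells $Q$ lying over the unit lattice cubes of $\R^n$. The Sobolev inequality in $Q$ gives $|E\cap Q|^{n/(n+1)}\leq C(|E\cap Q|+P(E;Q))$. The Michael--Simon inequality \cite{MS}, applied to cut-off functions, bounds $\Hm^n(\partial E\cap Q)^{(n-1)/n}$ by $C\int(1+|H|)$ over $Q$ and its neighbours. Hence for any family $\mathcal{F}$ of cells
\begin{align}
\sum_{\mathcal{F}}|E\cap Q|&\leq C\left(|E|+P(E)\right)\sup_{\mathcal{F}}|E\cap Q|^{\frac{1}{n+1}},\label{CellVol}\\
\sum_{\mathcal{F}}\Hm^n(\partial E\cap Q)&\leq C\left(\int_{\partial E}(1+|H|)\,d\Hm^n\right)\sup_{\mathcal{F}}\Hm^n(\partial E\cap Q)^{\frac{1}{n}}.\label{CellArea}
\end{align}

\begin{lemma}\label{Mult}
If $E$ is admissible, $K^{-1}\leq|E|\leq K$ and $P(E)\leq K$, then $|\lambda|\leq C(1+\delta(E,\lambda))$ for all $\lambda\in\R$, where $C=C(n,d,K)$.
\end{lemma}

\begin{proof}
Suppose that $|\lambda_j|/(1+\delta(E_j,\lambda_j))\to\infty$ for a sequence of such sets. By (\ref{CellVol}), after translations a subsequence converges in $L^1_{loc}$ to a set $E$ with $0<|E|<\infty$. There is $X\in C^1_c$ with $\int_E\dv X=1$, and this contradicts (\ref{FirstVar}) for large $j$.
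\end{proof}

Now let $E_j$ be as in Theorem \ref{CompThm}. By Lemma \ref{Mult} we may assume $\lambda_j\to\lambda\in\R$. After any sequence of horizontal translations, a subsequence of the $E_j$ converges in $L^1_{loc}$ to a set $E$, and by Allard's compactness theorem \cite{Allard} the $\partial E_j$ converge to an integral varifold. Let $\mu$ be its weight, which is finite, and let $\Sigma=\spt\mu$. We call $(E,\mu)$ a \emph{limit pair} if $\mu\neq0$. We have $|D1_E|\leq\mu$ and
\begin{equation}\label{LimitEq}
\int\dv_\Sigma X\,d\mu=\lambda\int_E\dv X,\qquad X\in C^1_c,
\end{equation}
so the varifold has mean curvature bounded by $|\lambda|$. We will use the following known facts.
\begin{description}
\item[(V1)] The set $\Sigma$ is $n$-rectifiable and $\mu=\theta\Hm^n|_\Sigma$, where $\theta$ is almost everywhere a positive integer. Also $\mu(B_r(x))\geq c(n,d,\lambda)r^n$ for $x\in\Sigma$ and $r\leq d/2$, and $\Sigma$ is a $C^{1,\beta}$ hypersurface near each point of density one \cite{Allard}.
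\item[(V2)] Almost everywhere, $\theta$ is odd on the reduced boundary $\partial^*E$ and even on $\Sigma\setminus\partial^*E$ \cite{White09}.
\item[(V3)] If a $C^2$ domain is disjoint from $\Sigma$ near a point of $\Sigma$ on its boundary, then its mean curvature at that point is at least $-|\lambda|$ \cite{White16}.
\item[(V4)] If $Z\subset\Sigma$ and $\Hm^n(Z)=0$, then the set of $(x,u)\in Z\times\mathbb{S}^n$ such that $B_r(x+ru)\cap\Sigma=\emptyset$ for some $r>0$ is $\Hm^n$-null \cite{Santilli}; see also \cite{Schatzle}.
\end{description}
By (V1) the set $\Sigma$ is compact. We represent $E$ as a union of components of $\M\setminus\Sigma$, so that it is open and bounded. Taking $X=(y,0)$ near $\Sigma\cup E$ in (\ref{LimitEq}) gives
\begin{equation}\label{Mink}
\int\left(n-|\nu_y|^2\right)d\mu=n\lambda|E|,
\end{equation}
and in particular $\lambda>0$.

\begin{proposition}\label{LimitProp}
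If $(E,\mu)$ is a limit pair, then $E$ is a Delaunay configuration of mean curvature $\lambda$ and $\mu=\Hm^n|_{\partial E}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{CompThm}, assuming Proposition \ref{LimitProp}]
Passing to subsequences, we successively choose mutually diverging sequences of centres in $\R^n$, each of which produces a limit pair. There is at least one by (\ref{CellVol}), and the process stops because each pair carries a definite area by (V1). Choose $R_j\to\infty$ so slowly that the $R_j$-neighbourhoods of the centres are disjoint and the volume and area of $E_j$ in each converge to those of its limit pair. On the cells not contained in these neighbourhoods the suprema in (\ref{CellVol}) and (\ref{CellArea}) tend to zero, since otherwise there would be a further pair. So the remaining volume and area tend to zero. We take $D^j$ to be the union of the limit sets, translated back to their centres. Horizontal translations preserve evenness.
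\end{proof}

\begin{remark}\label{Barrel}
A solution of (\ref{ODE}) with $\tau<0$ gives a convex arc of a nodoid, along which $p$ decreases from $1$ to $-1$. Close it up with two horizontal discs and scale it to have height $2d$, so that the discs coincide in $\M$. The resulting set and varifold satisfy (\ref{LimitEq}) and (V1)--(V4). Thus Proposition \ref{LimitProp} requires more information from the sequence $E_j$.
\end{remark}

\section{A Chord Inequality}\label{SecChord}
Fix a direction $e=(\omega\cos\alpha,\sin\alpha)$, where $\omega\in\mathbb{S}^{n-1}$ and $|\alpha|\leq\pi/3$. The lines in $\M$ parallel to $e$ are properly embedded. They form a flat manifold $\Pi$, locally identified with $e^\perp$. We write $v^\perp$ for the projection of a vector $v$ to $e^\perp$, and $R_ev=v-2(v\cdot e)e$.

Let $E$ be admissible. Almost every line in $\Pi$ misses $S_E$ and meets $\partial E$ transversally. It then meets $E$ in finitely many intervals $(a,b)$, $b=a+\ell e$, which we call \emph{chords}. Let $\gamma_e$ be the measure on chords obtained by counting on each line and integrating over $\Pi$. By the area formula and Fubini's theorem,
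\begin{align}
\int\left(g(a,\nu_a)+g(b,\nu_b)\right)d\gamma_e&=\int_{\partial E}g(x,\nu)|\nu\cdot e|\,d\Hm^n,\label{Ends}\\
\int\!\!\int_0^\ell g(a+te)\,dt\,d\gamma_e&=\int_Eg.\label{Inside}
\end{align}
For a chord with midpoint $(y_m,z_m)$ we define
\begin{equation*}
\Delta=|\nu_b-R_e\nu_a|,\qquad A=\left(\frac{1}{|\nu_a\cdot e|}+\frac{1}{|\nu_b\cdot e|}\right)\Delta^2,\qquad w=\frac{1}{1+(y_m\cdot\omega)^2}.
\end{equation*}

\begin{lemma}\label{Chord}
For every admissible $E$ and every $\lambda\in\R$,
\begin{equation*}
\int wA\,d\gamma_e\leq16\alpha^2P(E)+8\pi\,\delta(E,\lambda).
\end{equation*}
\end{lemma}

\begin{proof}
Let $\eta:\Pi\to[0,1]$ be a Lipschitz function that vanishes near the projection of $S_E$, and regard it also as a function on $\M$. We will prove
\begin{equation}\label{ChordCut}
\frac{1}{16}\int\eta wA\,d\gamma_e\leq\int_{\partial E}\left(\alpha^2\eta+\frac{\pi}{2}\eta|H-\lambda|+\frac{\pi}{2}|\nabla\eta|\right)d\Hm^n.
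\end{equation}
This suffices. Indeed, cover $S_E$ by finitely many balls of radii $r_i$ with $\sum r_i^{n-2}$ small. Let $\eta$ vanish on their projections and increase to $1$ within distance $r_i$ of them. The part of $\partial E$ lying over a ball of radius $2r_i$ in $\Pi$ is covered by $C/r_i$ balls of radius $r_i$, so its area is at most $Cr_i^{n-1}$, with $C$ depending on $E$. Hence $\int_{\partial E}|\nabla\eta|\leq C\sum r_i^{n-2}$, and we can let $\eta\to1$.

Over a neighbourhood of $\spt\eta$ we have $E=\{f<0\}$, where $f\in C^2$ has $0$ as a regular value. If $f$ is approximated in $C^2$, then the chords and their normals converge on almost every line. By Fatou's lemma we may therefore assume that $f$ is smooth and generic. Thom's multijet transversality theorem then gives two properties. First, the order of contact of the lines with $\partial E$ is bounded, and hence so is the number of chords on a line. Second, the lines with a point where $f=\partial_ef=\partial_e^2f=0$, or with two points where $f=\partial_ef=0$, form a closed set $\Pi_0\subset\Pi$ of dimension at most $n-2$. Away from $\Pi_0$, each tangent line has a single simple tangency $q$, and these lines form a smooth hypersurface of $\Pi$ with unit normal $\nu_q$.

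Let $\phi(y,z)=\arctan(y\cdot\omega)$, which increases in the direction $e$, and let $\phi_m$ be its value at the midpoint of a chord. We consider the bounded, compactly supported vector field on $\Pi$
\begin{equation*}
Y=\sum_{\text{chords}}\phi_m\left(\nu_b^\perp-\nu_a^\perp\right).
\end{equation*}

Near a transversal line the ends of a chord describe graphs $u_a<u_b$ over $e^\perp$. With $J_a=\sqrt{1+|\nabla u_a|^2}=|\nu_a\cdot e|^{-1}$, and likewise $J_b$, we have
\begin{equation*}
\nu_a^\perp=\frac{\nabla u_a}{J_a},\qquad\nu_b^\perp=-\frac{\nabla u_b}{J_b},\qquad\dv\nu_a^\perp=H_a,\qquad\dv\nu_b^\perp=H_b.
\end{equation*}
Expanding the product gives an identity familiar from the theory of minimal graphs \cite{CK}:
\begin{equation*}
\nabla(u_a+u_b)\cdot\left(\nu_b^\perp-\nu_a^\perp\right)=-(J_a+J_b)(1-\nu_b\cdot R_e\nu_a)=-\tfrac12A.
\end{equation*}
At the midpoint $\partial_e\phi=w\cos\alpha$ and $|(\nabla\phi)^\perp|=w|\sin\alpha|$. Since $A\geq2\Delta^2$, we have $|\alpha|\Delta\leq2\alpha^2+A/16$. Using also $\cos\alpha\geq1/2$, we obtain
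\begin{align}
\dv Y&\leq\sum\left(\phi_m(H_b-H_a)+w|\alpha|\Delta-\tfrac14wA\cos\alpha\right)\nonumber\\
&\leq\sum\left(\tfrac{\pi}{2}|H_a-\lambda|+\tfrac{\pi}{2}|H_b-\lambda|+2\alpha^2-\tfrac{1}{16}wA\right).\label{DivY}
\end{align}
Both sides are integrable, because $\int(J_a+J_b)\,d\gamma_e$ is at most the area.

Next consider a simple tangency $q$. If $\partial_e^2f(q)>0$, then a chord of length zero is born at $q$ and $Y$ is continuous. If $\partial_e^2f(q)<0$, then on the side to which $\nu_q$ points a chord $(a,b)$ splits into $(a,q)$ and $(q,b)$. Let $\phi_0,\phi_1,\phi_2$ be the values of $\phi_m$ for these three chords, so that $\phi_1\leq\phi_0\leq\phi_2$. The jump of $Y\cdot\nu_q$ in the direction $\nu_q$ is
\begin{multline*}
\phi_1(1-\nu_a\cdot\nu_q)+\phi_2(\nu_b\cdot\nu_q-1)-\phi_0(\nu_b-\nu_a)\cdot\nu_q\\
=(\phi_1-\phi_0)(1-\nu_a\cdot\nu_q)+(\phi_0-\phi_2)(1-\nu_b\cdot\nu_q)\leq0.
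\end{multline*}
Thus (\ref{DivY}) holds in the sense of distributions away from $\Pi_0$. It extends across $\Pi_0$, since $Y$ is bounded and $\Hm^{n-1}(\Pi_0)=0$. Testing it with $\eta$ and using (\ref{Ends}) gives (\ref{ChordCut}).
\end{proof}

\section{Classification of the Limits}\label{SecLimit}
In this section we prove Proposition \ref{LimitProp}. We fix a limit pair $(E,\mu)$ and a translated sequence $E_j$ that converges to it.

Fix $e$ as in Section \ref{SecChord}, and view the measures $\gamma_e$ of the $E_j$ as measures in the variables $(a,\ell,\nu_a,\nu_b)\in\M\times[0,\infty)\times\mathbb{S}^n\times\mathbb{S}^n$. Their masses are bounded, so a subsequence has a local weak limit $\bar\gamma_e$. The chords with $\ell>L$ have mass at most $|E_j|/L$. Hence (\ref{Inside}) holds for $\bar\gamma_e$ and $E$, and by varifold convergence
\begin{equation}\label{LimEnds}
\int\left(g(a,\nu_a)+g(b,\nu_b)\right)d\bar\gamma_e=\int g(x,\nu)|\nu\cdot e|\,d\mu
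\end{equation}
for every $g$ that is even in $\nu$. In particular, $\bar\gamma_e$-almost everywhere, $a$ and $b$ lie in $\Sigma$, the vectors $\nu_a,\nu_b$ are normal to $\Sigma$, and $\nu_a\cdot e<0<\nu_b\cdot e$. The weight $w$ is bounded below on these chords because $\Sigma$ is compact. Lemma \ref{Chord} and lower semicontinuity now give
\begin{equation}\label{LimChord}
\int A\,d\bar\gamma_e\leq C_0\alpha^2,
\end{equation}
with $C_0$ independent of $e$. The subsequence may depend on $e$. This is harmless, as our conclusions concern only $E$ and $\mu$.

\begin{lemma}\label{NoFlat}
We have $\nu_y\neq0$ almost everywhere on $\Sigma$.
\end{lemma}

\begin{proof}
Suppose that $\Sigma_0=\{\nu_y=0\}$ has $\mu(\Sigma_0)=m>0$, and take $\alpha>0$ small. By (\ref{LimEnds}) the chords with an end in $\Sigma_0$ have $\bar\gamma_e$-mass at least $\frac12m\sin\alpha$. On them $A\geq\Delta^2/\sin\alpha$. With $K^2=4C_0/m$, (\ref{LimChord}) shows that those which also satisfy $\Delta\leq K\alpha$ have mass at least $\frac14m\sin\alpha$.

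The reflection $R_e$ moves a vertical unit vector by $2\sin\alpha$, so the two normals of such a chord differ by at most $(K+2)\alpha$. They are not equal, since $\nu_a\cdot e<0<\nu_b\cdot e$. Hence the other end lies in $G_\alpha=\{0<|\nu_y|\leq(K+2)\alpha\}$, where $|\nu\cdot e|\leq(K+3)\alpha$. Using (\ref{LimEnds}) again,
\begin{equation*}
\tfrac14m\sin\alpha\leq(K+3)\alpha\,\mu(G_\alpha).
\end{equation*}
This is impossible for small $\alpha$, because $\mu(G_\alpha)\to0$.
\end{proof}

An \emph{oriented point} is a point of $\partial^*E$ with its outer normal, or a point of $\Sigma\setminus\partial^*E$ with either of its unit normals. A chord of $E$ is again a component of its intersection with a line. Recall that $E$ is disjoint from $\Sigma$.

\begin{lemma}\label{Mirror}
Almost every horizontal line, with direction $e$, has the following property. It meets $\Sigma$ transversally in a finite set, the oriented points on it with $\nu\cdot e<0$ are exactly the initial points of the chords of $E$, and every such chord satisfies $\nu_b=R_e\nu_a$.
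\end{lemma}

\begin{proof}
For all but countably many horizontal $e$ we have $\mu\{\nu=\pm e\}=0$. Fix such an $e$. By (\ref{LimChord}), $\Delta=0$ almost everywhere for $\bar\gamma_e$. If $\ell=0$ then $\nu_b=-\nu_a$, so $\Delta=0$ forces $\nu_b=e$. Hence $\ell>0$ almost everywhere.

Almost every line parallel to $e$ meets $\Sigma$ transversally in a finite set. Disintegrating $\bar\gamma_e$ over $\Pi$, we get on almost every line a weighted finite family of non-degenerate intervals with ends in $\Sigma$. By (\ref{Inside}) the weighted sum of their indicator functions is $1_E$. By (\ref{LimEnds}) the intervals with an end at $x$ have total weight $\theta(x)$. So $\theta(x)$ is at most the number of sides of $x$, on the line, that belong to $E$.

If $x\in\partial^*E$, exactly one side belongs to $E$, namely the one opposite to the outer normal, and so $\theta(x)=1$. Otherwise $\theta(x)\geq2$ by (V2), so $\theta(x)=2$ and both sides belong to $E$. In either case no interval passes through $x$. The intervals are therefore the chords of $E$, each with weight one.
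\end{proof}

We write $E_z,\Sigma_z\subset\R^n$ for the slices at height $z$.

\begin{lemma}\label{Balls}
For almost every $z$ there are countably many disjoint open balls $B_i\subset\R^n$ with $\partial B_i\subset\Sigma_z$ such that $E_z=\bigcup B_i$ up to a Lebesgue null set, $\Sigma_z=\bigcup\partial B_i$ up to an $\Hm^{n-1}$-null set, and $\nu_z$ is almost everywhere constant on each $\partial B_i$. Moreover $\mu=\Hm^n|_{\partial^*E}$.
\end{lemma}

\begin{proof}
For almost every $z$, the set $S=\Sigma_z$ is compact and $(n-1)$-rectifiable, with finite measure and unit normal $N=\nu_y/|\nu_y|$, and Lemma \ref{Mirror} holds for almost every line at height $z$. Fix such a $z$. For oriented points write $a\sim b$ if they bound a chord and their normals are mirror images, as in Lemma \ref{Mirror}. Then for almost every $a$, almost every ray from $a$ that makes an obtuse angle with $N_a$ first leaves $E_z$ at a point $b$ with $a\sim b$.

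For an oriented point $b$ and $y\neq b$ put
\begin{equation*}
k_b(y)=\frac{2N_b\cdot(b-y)}{|y-b|^2},\qquad U_b(y)=N_b+k_b(y)(y-b).
\end{equation*}
The vector $U_b(y)$ is the reflection of $N_b$ along $y-b$. Since $\nabla k_b=-2U_b/|y-b|^2$, we have
\begin{equation}\label{DU}
DU_b(y)v=k_b(y)v\qquad\text{for }v\perp U_b(y).
\end{equation}
If $a\sim b$, then $N_a=U_b(a)$, $k_b(a)>0$, and $b$ lies on the sphere of curvature $k_b(a)$ through $a$ with outer normal $N_a$.

Fix $b$ and $b'$. On the set of $a$ with $a\sim b$ and $a\sim b'$, the smooth maps $U_b$ and $U_{b'}$ agree and are normal to $S$. Their tangential derivatives therefore agree almost everywhere on this set. As $n\geq2$, (\ref{DU}) gives $k_b(a)=k_{b'}(a)$ there. By Fubini's theorem, for almost every $a$ the number $k_b(a)$ is the same for almost all $b$ with $a\sim b$. A null set of points $b$ is seen from $a$ in a null set of directions. So there is a ball $B(a)$, with outer normal $N_a$ at $a$, such that almost every chord from $a$ is a chord of $B(a)$. It follows that $\partial B(a)\subset S$, that $|B(a)\setminus E_z|=0$, and that $\nu_z=\nu_z(a)$ almost everywhere on $\partial B(a)$, oriented outwards.

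Since $\Hm^{n-1}(S)<\infty$, only countably many balls $B_i$ occur. After discarding a null set of points $a$, each occurs for a set of $a\in\partial B_i$ of positive measure. From any such $a$ the set $S\cap B_i$ is seen in a null set of directions. By the area formula, $a$ then lies in the affine tangent plane of $S$ at almost every point of $S\cap B_i$. A hyperplane meets $\partial B_i$ in a null set, so Fubini's theorem gives $\Hm^{n-1}(S\cap B_i)=0$. Thus no $\partial B_j$ meets $B_i$, and the balls are disjoint. They contain almost every chord, and their boundaries contain almost every point of $S$.

Finally, almost every point of $S$ with two orientations lies on two of these spheres, and such points are countable. By Lemma \ref{NoFlat} and the coarea formula, $\Hm^n(\Sigma\setminus\partial^*E)=0$. We saw in the proof of Lemma \ref{Mirror} that $\theta=1$ almost everywhere on the part of $\partial^*E$ where $\nu_y\neq0$.
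\end{proof}

It follows from (V1), (\ref{LimitEq}) and elliptic regularity that almost every point of $\Sigma$ is \emph{regular}, meaning that near it $E$ is a smooth domain with boundary $\Sigma$ and $H=\lambda$. We call a height $z$ \emph{good} if it is as in Lemma \ref{Balls} and almost every point of $\Sigma_z$ is regular with $\nu_y\neq0$. Almost every height is good.

\begin{lemma}\label{Local}
Let $B$ be one of the balls at a good height $z_0$. For $z$ near $z_0$ the slice $E_z$ has a component which is a ball concentric with $B$ and equals $B$ when $z=z_0$. Its radius is a smooth solution of (\ref{ODE}).
\end{lemma}

\begin{proof}
Take a regular point of $\partial B\times\{z_0\}$ with $\nu_y\neq0$. In a small box about it the slices of $\Sigma$ are connected smooth hypersurfaces. A sphere contained in $\Sigma_z$ that meets such a hypersurface must contain it. So at each nearby good height this hypersurface lies on the boundary of one ball from Lemma \ref{Balls}. The centre $c(z)$ and radius $r(z)$ of that ball are determined by the normal and the mean curvature of the slice at one point, so they extend smoothly to all $z$ near $z_0$.

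The open tube $\{|y-c(z)|<r(z)\}$ lies in $E$ up to a null set. It therefore misses $\Sigma=\spt|D1_E|$ and is contained in $E$, while its lateral boundary lies in $\Sigma$. At good heights $r'+c'\cdot N=-\nu_z/|\nu_y|$ is constant on an open part of the sphere, so $c'=0$. Now $H=\lambda$ is equation (\ref{ODE}).
\end{proof}

In particular all components of a good slice are balls. The next lemma lets us cross the remaining heights.

\begin{lemma}\label{Touch}
Let $z_k\to z_0$, and let $B^k\subset E_{z_k}$ be open balls that converge to an open ball $B$. Then $B\subset E_{z_0}$.
\end{lemma}

\begin{proof}
It is enough to show that $B\times\{z_0\}$ misses $\Sigma$. Suppose instead, after a translation, that $z_0=0$, $0\in B$ and $(0,0)\in\Sigma$. After a reflection we may assume $z_k>0$ along a subsequence. Choose $\epsilon,\rho>0$ with $2n\epsilon<\lambda$, $\epsilon\rho^2<d$ and $\{|y|\leq\rho\}\subset B$. Then fix $k$ with $\{|y|\leq\rho\}\subset B^k$ and $z_k<\epsilon\rho^2/2$. For $\xi\in\R^n$ with $|\xi|<\epsilon\rho/2$, let $q_\xi$ be a maximum point of
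\begin{equation*}
g_\xi=z-\epsilon|y|^2-\xi\cdot y\qquad\text{on}\qquad\Sigma\cap\{|y|\leq\rho,\ -d/2\leq z\leq z_k\}.
\end{equation*}
The maximum is non-negative. On the side and bottom of this cylinder $g_\xi<0$, and its top lies in $E$. So $q_\xi$ is an interior point, and the vertical segment above it lies in $E$. Near $q_\xi$, the region above the paraboloid $\{g_\xi=g_\xi(q_\xi)\}$ is therefore contained in $E$. Its mean curvature is at most $2n\epsilon<\lambda$, so $q_\xi$ is not regular.

Put $u=\nabla g_\xi/|\nabla g_\xi|$ at $q_\xi$. By (V4) the pairs $(q_\xi,u)$ form an $\Hm^n$-null set. But $\xi=-u_y/u_z-2\epsilon y$ is a Lipschitz function of this pair and ranges over a ball of $\R^n$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{LimitProp}]
Let $(y_0,z_0)\in E$ and let $z_k\to z_0$ be good heights. The components of $E_{z_k}$ containing $y_0$ are uniformly bounded balls that contain a fixed neighbourhood of $y_0$. Any limit $B$ of them has $\partial B\subset\Sigma_{z_0}$ and, by Lemma \ref{Touch}, $B\subset E_{z_0}$. So $B$ is the component of $E_{z_0}$ containing $y_0$. Thus all components of all slices are balls. The same argument for arbitrary $z_k\to z_0$ shows that they vary continuously. Each component of the lift of $E$ to $\R^{n+1}$ is therefore a tube
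\begin{equation*}
T=\{(y,z):z\in I,\ |y-c(z)|<r(z)\},
\end{equation*}
where $I$ is an open interval and $c,r$ are continuous. By Lemma \ref{Touch}, $r\to0$ at any finite end of $I$. By Lemma \ref{Local} there is an open set $I^*\subset I$ of full measure on which $c'=0$ and (\ref{ODE}) holds.

Since $\partial T\subset\Sigma$, the tube has locally finite perimeter. For smooth $g(y)$, the distributional derivative of $z\mapsto\int_{T_z}g$ is the image of the measure $-g\nu_z\Hm^n|_{\partial^*T}$ under the height function. It is absolutely continuous by Lemma \ref{NoFlat} and the coarea formula. Taking $g=1$ and $g=y_i$, we see that $r$ and $c$ are locally absolutely continuous. Hence $c$ is constant. If $I$ is longer than $2d$, then $T$ meets its vertical translate by $2d$, so $I=\R$ and $r$ is $2d$-periodic.

We next show that $p$ can only have downward singularities. On a compact subinterval of $I$ fix $C>\lambda+(n-1)/\min r$. Suppose that $z_1<z_2$ lie in $I^*$ and in this subinterval, and that $p(z_2)-p(z_1)>C(z_2-z_1)$. There is an affine function $q$ of slope $C$ with $p(z_1)<q(z_1)$ and $q(z_2)<p(z_2)$. Let $\psi'=q/\sqrt{1-q^2}$. Then $r-\psi$ has an interior minimum on $[z_1,z_2]$, which we normalise to be zero. The domain $\{|y-c|<\psi(z)\}$ touches $\Sigma$ there from inside $T$, with mean curvature at most $(n-1)/r-C<-\lambda$. This contradicts (V3).

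So $p-Cz$ is locally non-increasing. The distributional derivative of $p$ is thus the right hand side of (\ref{ODE}) minus a singular measure $\sigma_T\geq0$, and
\begin{equation*}
(r^np)'=r^{n-1}\frac{nr'^2+n-1}{\sqrt{1+r'^2}}-\lambda r^n-r^n\sigma_T.
\end{equation*}
We integrate over $I$, or over one period if $I=\R$. There are no boundary terms. Viewing $T$ again in $\M$, we obtain
\begin{equation*}
n\omega_n\int r^n\,d\sigma_T=\int_{\partial T}\left(n-|\nu_y|^2\right)d\Hm^n-n\lambda|T|.
\end{equation*}
By Lemmas \ref{NoFlat} and \ref{Balls}, the boundaries of the tubes partition $\Sigma$ up to a null set. So the sum of the right hand sides over all tubes vanishes by (\ref{Mink}), and every $\sigma_T$ is zero.

Hence $p$ is $C^1$ and satisfies (\ref{ODE}) on all of $I$. It cannot reach its extreme values $\pm1$, since there $p'=-\lambda\neq0$. So $r$ is a smooth solution. If $I$ is bounded then $\tau=0$ and $T$ is a ball. Otherwise $T$ is a cylinder or an unduloid. By the monotonicity formula each of these has a definite area, so there are finitely many.
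\end{proof}

\section{Volume Preserving Mean Curvature Flow}\label{SecFlow}
We follow the scheme of \cite{MSS}. Let $E_0$ be a bounded even set of finite perimeter and volume $V>0$, and write $\rho_G=\dist(\cdot,G)-\dist(\cdot,\M\setminus G)$. For a small time step $h>0$, let $E_k$ minimise
\begin{equation}\label{Scheme}
F\mapsto P(F)+\frac1h\int_F\rho_{E_{k-1}}+\frac{1}{\sqrt h}\bigl||F|-V\bigr|
\end{equation}
among even sets, and put $E^h(t)=E_{\lfloor t/h\rfloor}$. A \emph{flat flow} is a family $E(t)$ such that $|E^h(t)\sd E(t)|\to0$ for every $t$, along some sequence $h\to0$. Put
\begin{equation*}
\mathcal{E}_k=P(E_k)+h^{-1/2}\bigl||E_k|-V\bigr|.
\end{equation*}
The following properties are known in Euclidean space \cite{MSS} and are verified for the slab in Appendix \ref{AppDisc}.

\begin{lemma}\label{Discrete}
Flat flows exist. The sequence $\mathcal{E}_k$ is non-increasing, and for $k\geq1$ the set $E_k$ is admissible. There are $\lambda_k\in\R$, with $|\lambda_k|=h^{-1/2}$ whenever $|E_k|\neq V$, such that for $k,m\geq1$
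\begin{equation*}
\int_{\partial E_k}|H-\lambda_k|^2\,d\Hm^n\leq C\,\frac{\mathcal{E}_{k-1}-\mathcal{E}_k}{h},\qquad|E_{k+m}\sd E_k|\leq C\sqrt{mh},
\end{equation*}
where $C$ is independent of $h$, $k$ and $m$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{MainThm}]
By Helly's theorem we may assume that $\mathcal{E}_{\lfloor t/h\rfloor}$ converges for each $t$ to a non-increasing function $\mathcal{E}(t)\geq P(E(t))$. Let $P_\infty$ be its limit at infinity.

Take any $t_j\to\infty$ and put $\epsilon_j=(\mathcal{E}(t_j)-P_\infty)^{1/2}+1/j$. Choose $h\leq\epsilon_j/4$ from the approximating sequence so small that $|E^h(t_j)\sd E(t_j)|\leq\epsilon_j$, and that the discrete energies at times $t_j$ and $t_j+\epsilon_j$ are within $\epsilon_j^2$ of their limits. Between these times there are at least $\epsilon_j/(2h)$ steps, and the energy drops by at most $3\epsilon_j^2$. So one of these steps has $\mathcal{E}_{k-1}-\mathcal{E}_k\leq6h\epsilon_j$. Call its set $F_j$ and its multiplier $\lambda^j$. By Lemma \ref{Discrete} and the Cauchy--Schwarz inequality,
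\begin{equation*}
\delta(F_j,\lambda^j)\to0,\qquad|F_j\sd E(t_j)|\to0,\qquad|F_j|\to V.
\end{equation*}
By Lemma \ref{Mult} the $\lambda^j$ are bounded. Hence $|F_j|=V$ for large $j$, and $P(F_j)\to P_\infty$. Theorem \ref{CompThm} now gives, along a subsequence, even configurations $D^j$ of volume $V$ and perimeter $P_\infty$ with $|E(t_j)\sd D^j|\to0$. They consist of translates of fixed bodies, so lower semicontinuity of the perimeter gives $\liminf P(E(t_j))\geq P_\infty$. Since the sequence $t_j$ was arbitrary, the first statement follows.

For the second statement we define the \emph{shape} of a configuration $D=\bigcup D_i$ to be the measure
\begin{equation*}
\mathfrak{m}(D)=\sum_i|D_i|\,\delta_{(\lambda,s_i)}\qquad\text{on }(0,\infty)\times[0,s_*].
\end{equation*}
It determines the list of the $D_i$ up to translations. The unduloid with parameters $(\lambda,s)$ has period $L(s)/\lambda$, and both $L$ and the volume per period are real analytic in $s\in(0,s_*)$. The function $L$ is not constant, as its limits at the two ends are $2n$ and $2\pi\sqrt{n-1}$. The unduloid lies in $\M$ exactly when $iL(s)=2d\lambda$ for some integer $i\geq1$. The solutions of these equations consist of countably many points and countably many analytic graphs $s=s(\lambda)$ over open intervals. Therefore all but countably many shapes belong to one of countably many families, each parametrised by an interval of values of $\lambda$ on which the total volume is analytic. We exclude the volumes of those families on which it is constant. By scaling, this excludes a countable set of values of $V/d^{n+1}$ depending only on $n$. For every other $V$ there are only countably many shapes of volume $V$.

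Now consider a sequence of configurations of volume $V$ and perimeter $P_\infty$. By (\ref{Mink}) their mean curvatures lie in a compact subset of $(0,\infty)$, so they have boundedly many components. Along a subsequence each component converges, after translation, to a Delaunay body or to a closed chain of tangent balls; the latter happens when $s\to0$ along unduloids. In both cases the shapes converge weakly to the shape of the limiting list of bodies. If a second sequence differs from the first by sets of vanishing volume, then it has the same local limits and so the same limiting list. Thus on these configurations $\mathfrak{m}$ is uniformly continuous for the distance $|D\sd D'|$, and takes its values in a compact metrisable set of shapes of volume $V$.

By Lemma \ref{Discrete}, $|E(t)\sd E(t')|\leq C|t-t'|^{1/2}$ for $t,t'>0$. So $\mathfrak{m}(D(t))$ has the same limit points as the sequence $\mathfrak{m}(D(\sqrt k))$, and the distance between consecutive terms of this sequence tends to zero. The set of limit points is therefore connected. Being countable, it is a single shape. The configurations $D^j$ found above must all have this shape, so the $D(t)$ can be chosen to have it too.
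\end{proof}

\begin{proof}[Proof of Corollary \ref{MainCor}]
By (\ref{Mink}) the mean curvature of $D(t)$ satisfies $\lambda\leq P_\infty/V\leq1/d$. A ball of radius $n/\lambda>d$ does not embed in $\M$. Suppose that $D(t)$ contains an unduloid, with its largest radius at $z=0$, so that $r(0)\geq(n-1)/\lambda\geq(n-1)d$. Its half period $l$ is at most $d$, and (\ref{ODE}) reads
\begin{equation*}
p'=(n-1)\tau r^{-n}-\lambda/n,\qquad\tau>0.
\end{equation*}
On $[0,l]$ we therefore have $-z/(2d)\leq p\leq0$, and so $|r'|\leq z/(\sqrt3d)$ and $r\geq0.7(n-1)d$. Differentiating gives $p''+qp=0$, where
\begin{equation*}
q=\frac{n(n-1)\tau}{r^{n+1}\sqrt{1-p^2}}\leq\frac{n(n-1)}{r^2}<\frac{\pi^2}{d^2}.
\end{equation*}
Since $p(0)=p(l)=0$, Sturm's comparison theorem gives $p\equiv0$, a contradiction. So $D(t)$ consists of $N$ equal cylinders. Their perimeter $P_\infty\leq P(E_0)$ is $N^{1/n}$ times that of a single cylinder of volume $V$, which determines $N$.
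\end{proof}

\appendix

\section{Estimates for the Discrete Flow}\label{AppDisc}
Here we prove Lemma \ref{Discrete} by adapting the arguments of \cite{MSS}. We assume $\sqrt h<d/2$, and that $h$ is small enough for the energy bound to give $V/2\leq|E_k|\leq2V$. Write $E=E_k$, $G=E_{k-1}$ and $\rho=\rho_G$. A minimiser of (\ref{Scheme}) exists because $\rho\to\infty$ at infinity. We normalise it so that $\partial E=\spt|D1_E|$. Comparison with $G$ gives
\begin{equation}\label{Dissip}
\frac1h\int_{E\sd G}|\rho|\leq\mathcal{E}_{k-1}-\mathcal{E}_k.
\end{equation}
Given any set $F$, we compare $E$ with the even extensions of the two halves of $F$ and take the average. This yields
\begin{equation}\label{Quasi}
P(E)+\frac1h\int_E\rho\leq P(F)+\frac1h\int_F\rho+\frac{|E\sd F|}{\sqrt h}.
\end{equation}

Suppose that $x\in\partial E$ and $\rho(x)\geq(K+2)\sqrt h$ with $K>0$, and let $v(r)=|E\cap B_r(x)|$. Taking $F=E\setminus B_r(x)$ gives
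\begin{equation*}
P(E;B_r(x))+Kh^{-1/2}v(r)\leq v'(r)\leq Cr^n
\end{equation*}
for almost every $r\leq\sqrt h$. The isoperimetric inequality then gives $v(r)\geq cr^{n+1}$, and so $K\leq C$. Adding a ball treats negative $\rho$ in the same way. Hence $|\rho|\leq C\sqrt h$ on $\partial E$, and $E$ is bounded.

By (\ref{Quasi}), $P(E)\leq P(F)+Ch^{-1/2}|E\sd F|$ for perturbations in balls of radius $\sqrt h$ centred on $\partial E$. The regularity theory for such sets \cite{Maggi} shows that $\partial E$ is $C^{1,\beta}$ outside a closed set of dimension at most $n-7$, and that for $x\in\partial E$ and $r\leq c\sqrt h$
\begin{equation}\label{Density}
\min\left(|B_r(x)\cap E|,|B_r(x)\setminus E|\right)\geq cr^{n+1},\qquad cr^n\leq P(E;B_r(x))\leq Cr^n.
\end{equation}
Since $E$ is even, only the even part of a vector field contributes to the first variation. So the Euler--Lagrange equation is $H=\lambda_k-\rho/h$, with $|\lambda_k|=h^{-1/2}$ if $|E|\neq V$. As $\rho$ is Lipschitz, the regular part of $\partial E$ is $C^2$, and $E$ is admissible.

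By Vitali's lemma there are disjoint balls $B_i$ with centres $x_i\in\partial E$ and radii $r_i=c|\rho(x_i)|$, with $c$ small, whose fivefold enlargements cover $\partial E\cap\{\rho\neq0\}$. On each enlargement $|\rho|$ is comparable to $r_i$. Each $B_i$ lies in $G$ or in its complement, so $|B_i\cap(E\sd G)|\geq cr_i^{n+1}$ by (\ref{Density}). Hence
\begin{equation*}
\int_{\partial E}\rho^2\,d\Hm^n\leq C\sum_ir_i^{n+2}\leq C\int_{E\sd G}|\rho|.
\end{equation*}
Together with (\ref{Dissip}) this is the first estimate of the lemma.

For $k\geq2$ the bounds (\ref{Density}) hold for $G$, so $|\{|\rho|\leq l\}|\leq ClP(G)$ when $l\leq c\sqrt h$. Therefore
\begin{equation*}
|E\sd G|\leq Cl+\frac hl\left(\mathcal{E}_{k-1}-\mathcal{E}_k\right).
\end{equation*}
Summing over $m$ steps with $l=c\sqrt{h/m}$ gives the second estimate.

Finally, let $R_k$ be the maximum of $|y|$ on $\partial E_k$. At a point where it is attained the tangent cones lie in a half-space, so the point is regular and $H\geq0$ there. Thus $R_k-R_{k-1}\leq h|\lambda_k|$. By Lemma \ref{Mult} and the first estimate, $\sum_{kh\leq t}h|\lambda_k|\leq C(t+\sqrt t)$. So on bounded time intervals the sets $E^h(t)$ stay in a fixed compact set. Compactness in $BV$, the second estimate and a diagonal argument now give the existence of a flat flow. \qed

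\begin{thebibliography}{99}

\bibitem{Allard} W.~K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. \textbf{95} (1972), 417--491.

\bibitem{AJJ} V.~Arya, S.~Jeon and V.~Julin, \emph{Eventual regularity of the volume-preserving mean curvature flow in three and two dimensions}, arXiv:2603.24091.

\bibitem{Ath97} M.~Athanassenas, \emph{Volume-preserving mean curvature flow of rotationally symmetric surfaces}, Comment. Math. Helv. \textbf{72} (1997), 52--66.

\bibitem{Ath03} M.~Athanassenas, \emph{Behaviour of singularities of the rotationally symmetric, volume-preserving mean curvature flow}, Calc. Var. Partial Differential Equations \textbf{17} (2003), 1--16.

\bibitem{Brock} F.~Brock, \emph{Continuous rearrangement and symmetry of solutions of elliptic problems}, Proc. Indian Acad. Sci. Math. Sci. \textbf{110} (2000), 157--204.

\bibitem{CK} P.~Collin and R.~Krust, \emph{Le probl\`eme de Dirichlet pour l'\'equation des surfaces minimales sur des domaines non born\'es}, Bull. Soc. Math. France \textbf{119} (1991), 443--462.

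\bibitem{DM} M.~G. Delgadino and F.~Maggi, \emph{Alexandrov's theorem revisited}, Anal. PDE \textbf{12} (2019), 1613--1642.

\bibitem{Hartley13} D.~Hartley, \emph{Motion by volume preserving mean curvature flow near cylinders}, Comm. Anal. Geom. \textbf{21} (2013), 873--889.

\bibitem{Hartley14} D.~Hartley, \emph{Stability of near cylindrical stationary solutions to weighted-volume preserving curvature flows}, arXiv:1404.2673.

\bibitem{HHW} R.~Haslhofer, O.~Hershkovits and B.~White, \emph{Moving plane method for varifolds and applications}, Amer. J. Math. \textbf{145} (2023), 1051--1076.

\bibitem{HY} W.-Y. Hsiang and W.-C. Yu, \emph{A generalization of a theorem of Delaunay}, J. Differential Geom. \textbf{16} (1981), 161--177.

\bibitem{JMPS} V.~Julin, M.~Morini, M.~Ponsiglione and E.~Spadaro, \emph{The asymptotics of the area-preserving mean curvature and the Mullins--Sekerka flow in two dimensions}, Math. Ann. \textbf{387} (2023), 1969--1999.

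\bibitem{JN} V.~Julin and J.~Niinikoski, \emph{Quantitative Alexandrov theorem and asymptotic behavior of the volume preserving mean curvature flow in 3D}, Anal. PDE \textbf{16} (2023), 679--710.

\bibitem{KM} M.~Koiso and U.~Miyamoto, \emph{Stability of hypersurfaces with constant mean curvature trapped between two parallel hyperplanes}, arXiv:1905.01705.

\bibitem{KKS} N.~Korevaar, R.~Kusner and B.~Solomon, \emph{The structure of complete embedded surfaces with constant mean curvature}, J. Differential Geom. \textbf{30} (1989), 465--503.

\bibitem{Maggi} F.~Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{MS} J.~H. Michael and L.~M. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. \textbf{26} (1973), 361--379.

\bibitem{MSS} L.~Mugnai, C.~Seis and E.~Spadaro, \emph{Global solutions to the volume-preserving mean-curvature flow}, Calc. Var. Partial Differential Equations \textbf{55} (2016), Art.~18.

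\bibitem{PR} R.~Pedrosa and M.~Ritor\'e, \emph{Isoperimetric domains in the Riemannian product of a circle with a simply connected space form and applications to free boundary problems}, Indiana Univ. Math. J. \textbf{48} (1999), 1357--1394.

\bibitem{Santilli} M.~Santilli, \emph{Normal bundle and Almgren's geometric inequality for integral varifolds of bounded mean curvature}, Bull. Math. Sci. \textbf{10} (2020), 2050008.

\bibitem{Schatzle} R.~Sch\"atzle, \emph{Quadratic tilt-excess decay and strong maximum principle for varifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{3} (2004), 171--231.

\bibitem{White09} B.~White, \emph{Currents and flat chains associated to varifolds, with an application to mean curvature flow}, Duke Math. J. \textbf{148} (2009), 41--62.

\bibitem{White16} B.~White, \emph{Controlling area blow-up in minimal or bounded mean curvature varieties}, J. Differential Geom. \textbf{102} (2016), 501--535.

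\end{thebibliography}

\end{document}
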